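\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\mathbf{w}}

\title[Linear Fillings in Thompson's Group $V$]{Thompson's Group $V$ Has Linear Filling Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the filling length function and the isodiametric function of Thompson's group $V$ are linear, and that $V$ satisfies a linear isodiametric inequality in every dimension. The same is true of all the Higman--Thompson groups $V_{d,s}$. These bounds are optimal.

The proof takes place in a cubical complex of forests. We deform a loop or a sphere by moving one leaf at a time. Each step is assembled from planar homotopies, and no step increases lengths.
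\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite presentation, and let $w$ be a word of length $n$ that represents the identity. We can reduce $w$ to the empty word by applying relations, and there are several ways to measure the cost of doing so. The \emph{Dehn function} bounds the number of relations that are needed. The \emph{filling length function}, introduced by Gromov \cite{Gromov}, bounds the lengths of the intermediate words. The \emph{isodiametric function} bounds the diameter of a van Kampen diagram for $w$, and is dominated by the filling length function \cite{GR}. If the Dehn function is quadratic, then the other two functions are linear, by theorems of Papasoglu \cite{Papasoglu} and Riley \cite{Riley}.

All three functions are known for Thompson's groups $F$ and $T$, since Guba \cite{Guba2} and Migliorini \cite{Migliorini} (respectively) have shown that these groups have quadratic Dehn functions. (See \cite{CFP} for background on Thompson's groups.) The corresponding problem for $V$ has been more resistant. Guba \cite{Guba1} proved that its Dehn function is at most $n^{11}$, and Lorrain \cite{Lorrain} has recently improved the bound to $n^{6}$. Whether it is quadratic is an open question. The filling length and isodiametric functions of $V$ are thus polynomially bounded, but, as far as we know, neither has been determined.

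One difficulty is peculiar to $V$. In $F$ and $T$, the word length of an element is comparable to the number $N$ of leaves in its reduced tree pair. In $V$ the length can be of order $N\log N$, and it depends on the permutation of the leaves \cite{Birget}. Rewriting the prefixes of a word in a normal form that sorts the leaves can therefore make them longer by a logarithmic factor.

We will show that the filling length and isodiametric functions of $V$ are nevertheless linear (Theorem \ref{theorem:length}). We will also prove a version in all dimensions: if $V$ acts freely and cocompactly on an $m$-connected complex, then a sphere of dimension at most $m$ in the ball of radius $r$ contracts in the ball of radius $Cr$, no matter how many cells the sphere has (Theorem \ref{theorem:balls}). Both results extend to the Higman--Thompson groups. We do not settle the question of whether the Dehn function is quadratic.

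Our argument uses no normal form. A loop in $V$ can be viewed as a sequence of forests on a fixed set of leaves. We pick leaves $x$ and $y$ that are siblings in the first forest; then, in every forest, we remove $x$ and reattach it beside $y$. The new loop is no longer than the old one, and it has, in effect, one leaf fewer. A homotopy between the two loops can be built from planar pieces, to which Guba's theorem on $F$ applies. The complexes that we use are due to Stein \cite{Stein} and Farley \cite{Far1, Far2}, following Brown \cite{Brown}. Deleting a leaf is a familiar way to shorten a sequence of moves on trees; its counterpart for triangulations of a polygon is central to Pournin's work \cite{Pournin}, for instance.

The paper is arranged as follows. Section \ref{section:forests} reviews filling length, and introduces the complexes of forests and their planar subcomplexes. Section \ref{section:groups} relates these complexes to $F$ and $V$. In Section \ref{section:linear} we prove the linear bounds for $V$. Section \ref{section:general} treats the Higman--Thompson groups.

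\section{Filling length and complexes of forests} \label{section:forests}

\subsection{Filling length}

All paths and loops will be edge paths, and all distances will be measured in the $1$-skeleton. We write $|\alpha|$ for the length of a path $\alpha$ and $\bar\alpha$ for its reverse. The \emph{ball} of radius $r$ about a vertex is the largest subcomplex whose vertices all lie within distance $r$ of that vertex.

\begin{definition} ($M$-homotopy)
An \emph{elementary move} on a path inserts or deletes a backtrack, or replaces a subpath $\alpha$ by $\beta$, where $\alpha\bar\beta$ is the boundary of a $2$-cell. Two paths with the same endpoints are \emph{$M$-homotopic} if they are related by a sequence of elementary moves in which every path has length at most $M$. A loop is \emph{$M$-null} if it is $M$-homotopic to the constant loop.
\end{definition}

For fixed $M$, this is a symmetric and transitive relation. If $\alpha\bar\beta$ is $M$-null, then $\alpha$ is $(M+|\beta|)$-homotopic to $\beta$, by way of $\alpha\bar\beta\beta$.

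\begin{definition} (Linear filling length)
A finitely presented group has \emph{linear filling length} if there is a constant $C$ such that every loop $\gamma$ in its Cayley $2$-complex is $C|\gamma|$-null.
\end{definition}

This property does not depend on the finite presentation \cite{GR}. We will need the following form of its invariance.

\begin{lemma} \label{lemma:transfer}
Let a finitely presented group $G$ act properly and cocompactly on a connected cubical complex $Z'$, and let $Z \subseteq Z'$ be a connected invariant subcomplex.
\begin{enumerate}
\item If there is $C$ such that every loop $\gamma$ in $Z$ is $C|\gamma|$-null in $Z'$, then $G$ has linear filling length.
\item If $G$ has linear filling length and $Z$ is simply connected, then there is $C$ such that every loop $\gamma$ in $Z$ is $C|\gamma|$-null in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the Cayley $2$-complex. An orbit map and a coarse inverse give maps $f\colon W^{(1)} \to Z^{(1)}$ and $h\colon (Z')^{(1)} \to W^{(1)}$ that send edges to paths of bounded length, such that $hf$ and $fh$ move the vertices of $W$ and $Z$ (respectively) a bounded distance. Since $W$ is simply connected and has finitely many orbits of loops of each length, its loops of bounded length are $M$-null for a uniform $M$.

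For (1), let $\gamma$ be a loop of length $n$ in $W$. Then $f(\gamma)$ is $O(n)$-null in $Z'$. The map $h$ takes boundaries of $2$-cells to loops of bounded length, so $hf(\gamma)$ is $O(n)$-null in $W$. Join each vertex of $\gamma$ to its image under $hf$ by a path of bounded length, and replace the edges of $\gamma$ by their images one at a time. This is an $O(n)$-homotopy from $\gamma$ to the conjugate of $hf(\gamma)$ by a path of bounded length, so $\gamma$ is $O(n)$-null. The proof of (2) is the same, with the roles of $W$ and $Z$ exchanged.
\end{proof}

\subsection{The forest complex}

Let $L$ be a finite non-empty set.

\begin{definition} (Trees and forests)
A \emph{tree} over $L$ is a fully bracketed word in which no letter of $L$ is repeated. Thus a tree is either a letter (a \emph{trivial} tree) or an ordered pair $(T_0T_1)$ of trees with no letter in common. The letters of a tree are its \emph{leaves}, and the pairs of brackets are its \emph{carets}. The \emph{depth} of a leaf is the number of carets that enclose it. Erasing the brackets gives the \emph{leaf word} of the tree.

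A \emph{forest} on $L$ is an unordered set of trees whose leaf sets partition $L$. Its \emph{height} is its number of trees. To \emph{split} a tree $(T_0T_1)$ of a forest is to replace it by the two trees $T_0$ and $T_1$. The inverse operation is a \emph{merge}. An \emph{expansion} of a forest is the result of a (possibly empty) sequence of splittings.
\end{definition}

\begin{definition} (The complexes $Y(L)$ and $Y_k(L)$)
The vertices of the cubical complex $Y(L)$ are the forests on $L$. There is one cube for each pair $(\Phi,\Sigma)$, where $\Phi$ is a forest and $\Sigma$ is a set of non-trivial trees of $\Phi$. The corners of this cube are obtained from $\Phi$ by splitting the trees in a subset of $\Sigma$. We call $\Phi$ the \emph{lowest corner}. We let $Y_k(L)$ be the full subcomplex on the forests of height at most $k$.
\end{definition}

If $E$ is a forest on $L$, then we can regard the trees of $E$ as letters. Substitution identifies $Y(E)$ with the full subcomplex of $Y(L)$ on the forests having $E$ as an expansion. This identification preserves heights.

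\begin{lemma} \label{lemma:contractible}
A non-empty full subcomplex of $Y(L)$ whose vertex set is closed under splitting is contractible.
\end{lemma}

\begin{proof}
Choose a vertex $\Phi$ of least height. If all of its trees are trivial, then it is the only vertex. Otherwise, every cube containing $\Phi$ is a face of the cube $(\Phi,\Sigma)$, where $\Sigma \neq \emptyset$ consists of all non-trivial trees of $\Phi$. This cube deformation retracts onto the union of its faces that miss $\Phi$. We may therefore remove $\Phi$ and apply induction.
\end{proof}

We call a map of cubical complexes \emph{cubical} if its restriction to each cube is a coordinate projection followed by an isomorphism onto a cube of the target. Such a map is determined by its values on vertices. When applying it to a path, we omit the collapsed edges. Cubical maps do not increase lengths, and they take $M$-homotopic paths to $M$-homotopic paths.

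\begin{definition} (Deletion)
Let $\emptyset \neq L' \subseteq L$. For a tree $T$, we define $T|L'$ recursively. A letter is kept if it lies in $L'$, and becomes empty otherwise. If $T=(T_0T_1)$, then $T|L'$ is the merge of $T_0|L'$ and $T_1|L'$ when both are non-empty; when one is empty, $T|L'$ is the other. For a forest $\Phi$, let $\delta_{L'}(\Phi)$ be the set of non-empty $T|L'$, for $T \in \Phi$.
\end{definition}

Splitting a tree $T$ either splits $T|L'$ or has no effect on $\delta_{L'}(\Phi)$, and which case occurs depends only on $T$. Thus $\delta_{L'}\colon Y(L) \to Y(L')$ is a cubical map. It does not increase heights.

\subsection{Planar subcomplexes}

\begin{definition} (The complexes $P(\w)$)
A \emph{word system} on $L$ is a set $\w=\{w_1,\ldots,w_t\}$ of non-empty words that together use each letter of $L$ exactly once. Let $P(\w)$ be the full subcomplex of $Y(L)$ on those forests in which every leaf word is a factor (that is, a consecutive subword) of some $w_i$. Put $P_k(\w)=P(\w)\cap Y_k(L)$.

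If $\w$ is the set of leaf words of a forest $\Phi$, then we also write $P(\Phi)$ and $P_k(\Phi)$. Note that $\Psi \in P(\Psi) \subseteq P(\Phi)$ whenever $\Psi$ is an expansion of $\Phi$.
\end{definition}

The next two lemmas are versions of standard facts about $F$ (compare \cite{Brown, Far1}). The point is that the bounds on $k$ do not depend on $L$.

\begin{lemma} \label{lemma:diameter}
If $\w$ has $t$ words and $k \geq t+3$, then $P_k(\w)$ is connected and has diameter at most $14|L|$.
\end{lemma}

\begin{proof}
It suffices to join each vertex, by a path of length at most $7|L|$, to the forest in which every $w_i$ is bracketed to the left. First use at most $|L|$ merges to obtain one tree for each $w_i$. We then treat the words in turn. At each stage, the word being treated is carried by a left-bracketed tree $S$ (initially empty), followed by a tree $T$.

If $T=((A_0A_1)B)$, then we replace $T$ by $(A_0(A_1B))$, using two splittings and two merges. If $T=(aB)$ with $a$ a letter, then we split $T$ and append $a$ to $S$. If $T$ is a letter, then we append it to $S$ and stop. A step of the first kind reduces the number of carets of $T$ that do not enclose its last leaf, and the other steps do not increase that number. So the word $w_i$ requires at most $4|w_i|+2|w_i|$ moves. It is never carried by more than four trees, so the height does not exceed $t+3$.
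\end{proof}

\begin{lemma} \label{lemma:connectivity}
If $\w$ has $t$ words, $m \geq 0$, and $k \geq t(3m+5)$, then $P_k(\w)$ is $m$-connected.
\end{lemma}

\begin{proof}
The complex $P(\w)$ is contractible by Lemma \ref{lemma:contractible}. Up to homotopy, it is obtained from $P_k(\w)$ by coning off the descending links of the vertices of height greater than $k$, in order of height \cite{BB}. It is therefore enough to show that these links are $m$-connected.

Let $\Phi$ be such a vertex. Its trees divide each $w_i$ into consecutive factors, and the descending edges at $\Phi$ merge two consecutive trees. A set of these edges spans a cube exactly when the pairs of trees are disjoint. Thus the descending link is the join of the matching complexes of $t$ paths. One of these paths has $e \geq 3m+4$ edges. The matching complex of a path with $e$ edges is contractible or homotopy equivalent to a sphere of dimension $\lceil e/3\rceil-1$ \cite{Kozlov}. Hence one factor of the join is $m$-connected, and so is the join.
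\end{proof}

\section{The groups $F$ and $V$} \label{section:groups}

\subsection{Actions on cubical complexes} \label{subsection:actions}

The material in this subsection is standard; see \cite{Higman, Brown} for the algebra, and \cite{Stein, Far1, Far2, Far3} for the complexes.

A \emph{Cantor algebra} is a set $A$ with a bijection $A \times A \to A$. We let $A$ be the free Cantor algebra on one generator $o$. Thompson's group $V$ is its automorphism group. A \emph{basis} is a free generating set. Each element of $A$ is uniquely a product of two elements, so we can split any element of a basis, or merge any two, and the result is again a basis. Bases are finite, and any two have a common expansion. Distinct bracketed words in a basis represent distinct elements of $A$.

\begin{definition} (The complexes $X$ and $X_k$)
The vertices of $X$ are the unordered bases. There is a cube for each pair $(B,\Sigma)$, where $B$ is a basis and $\Sigma \subseteq B$; its corners are obtained by splitting the elements in a subset of $\Sigma$. We let $X_k$ be the full subcomplex on the bases with at most $k$ elements.
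\end{definition}

For a basis $L$, we identify $Y(L)$ with the full subcomplex of $X$ on the bases having $L$ as an expansion. Then $X$ is the directed union of the $Y(L)$, and so is contractible. The group $V$ is of type $F_\infty$, it acts properly and cocompactly on each $X_k$, and $X_k$ is connected for all large $k$.

An expansion $L$ of $\{o\}$ has a left-to-right order. Let $w_L$ be the word that lists $L$ in this order, and let $X^F$ be the directed union of the complexes $P(\{w_L\})$. Thompson's group $F \leq V$ preserves $X^F$, and acts properly and cocompactly on each $X^F_k=X^F\cap X_k$.

\begin{lemma} \label{lemma:finite}
\begin{enumerate}
\item A path of length $n$ in $X_k$ lies in $Y_k(L)$ for some basis $L$ with $|L| \leq k+n$.
\item The ball of radius $r$ about $\{o\}$ in $X_k$ lies in $Y_k(L_r)$, where $L_r$ is the set of descendants of $o$ at depth $r$.
\end{enumerate}
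\end{lemma}

\begin{proof}
Suppose that $L$ is an expansion of $B$, and that $B'$ is adjacent to $B$. Then $L$ is also an expansion of $B'$, unless $B'$ comes from splitting an element $b \in B \cap L$. In that case, splitting $b$ in $L$ gives an expansion of $B'$. Both statements follow by induction.
\end{proof}

\subsection{Homotopies of planar paths}

We will use the following consequence of three known theorems. The group $F$ has a quadratic Dehn function \cite{Guba2}; a group with a quadratic Dehn function has simply connected asymptotic cones \cite{Papasoglu}; and a group whose asymptotic cones are all simply connected has linear filling length \cite{Riley}.

\begin{theorem} \label{theorem:F}
The group $F$ has linear filling length. \qed
\end{theorem}

\begin{proposition} \label{proposition:planar}
For each $k \geq 8$ there is a constant $D_k$ with the following property. Let $\w$ be a word system on a finite set $L$. Any two paths in $P_k(\w)$ that have the same endpoints and have length at most $\ell$ are $D_k\ell$-homotopic in $Y_k(L)$.
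\end{proposition}

\begin{proof}
By Lemma \ref{lemma:connectivity}, the complex $X^F_k$ is a directed union of simply connected complexes. By Theorem \ref{theorem:F} and Lemma \ref{lemma:transfer}(2), there is $D_k$ such that any two paths of length at most $\ell$ in $X^F_k$ with the same endpoints are $D_k\ell$-homotopic in $X^F_k$.

Identify $L$ with an expansion of $\{o\}$ in such a way that $w_L$ is a concatenation of the words in $\w$. Then $P_k(\w) \subseteq X^F_k$, so the two given paths are $D_k\ell$-homotopic in $X^F_k$. The homotopy involves finitely many cells, and so takes place in $Y_k(\widehat L)$ for some expansion $\widehat L$ of $L$. Each element of $L$ is a tree over $\widehat L$. Choose one leaf in each, and let $L'$ be the set of chosen leaves. The map
\[ \delta_{L'}\colon Y_k(\widehat L) \longrightarrow Y_k(L') \cong Y_k(L) \]
is a cubical retraction, and it carries the homotopy into $Y_k(L)$.
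\end{proof}

\section{The linear bounds} \label{section:linear}

We first describe the two maps on which the argument is based. We apply them to loops in Subsection \ref{subsection:loops} and to balls in Subsection \ref{subsection:balls}. The results for $V$ are deduced in Subsection \ref{subsection:conclusion}.

\subsection{Moving a single leaf}

Fix distinct letters $x,y \in L$.

\begin{definition} \label{definition:pq} (The maps $p$ and $q$)
Let $\Phi$ be a forest on $L$. The forest $p\Phi$ is obtained from $\delta_{L-\{x\}}(\Phi)$ by adding $x$ as a trivial tree. The forest $q\Phi$ is obtained from $\delta_{L-\{x\}}(\Phi)$ by substituting $(xy)$ for the leaf $y$. We write
\[ L_{xy}=(L-\{x,y\})\cup\{(xy)\}. \]
\end{definition}

The following properties are immediate from those of deletion.

\begin{lemma} \label{lemma:pq}
The maps $p$ and $q$ are cubical, and:
\begin{enumerate}
\item $p$ maps $Y_k(L)$ into $Y_{k+1}(L)$;
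\item $q$ is a retraction of $Y_k(L)$ onto $Y_k(L_{xy})$;
\item $pq=p$. \qed
\end{enumerate}
\end{lemma}

The forests $\Phi$ and $p\Phi$ need not lie in a common planar subcomplex. They do lie in two planar subcomplexes with a planar intersection. Let $uxv$ be the leaf word of $\Phi$ that contains $x$, and let $\w^x(\Phi)$ be the system of leaf words of $\Phi$ with $uxv$ replaced by the three words $u$, $x$, $v$. (Empty words are omitted.)

\begin{lemma} \label{lemma:intersection}
We have $P(\Phi)\cap P(p\Phi)=P(\w^x(\Phi))$. If $\Psi$ is an expansion of $\Phi$, then $P(\Psi)\subseteq P(\Phi)$ and $P(p\Psi)\subseteq P(p\Phi)$.
\end{lemma}

\begin{proof}
The leaf words of $p\Phi$ are those of $\Phi$, with $uxv$ replaced by $uv$ and $x$. A word that is a factor of $uxv$, and also a factor of $uv$ or of $x$, is precisely a factor of $u$, $x$, or $v$. This proves the equality. The inclusions hold because $p\Psi$ is an expansion of $p\Phi$.
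\end{proof}

\begin{example}
If $\Phi=\{((ax)b),\,y\}$, then $p\Phi=\{(ab),\,x,\,y\}$ and $q\Phi=\{(ab),\,(xy)\}$. The system $\w^x(\Phi)$ consists of the four one-letter words.
\end{example}

\subsection{Contracting loops} \label{subsection:loops}

Fix $k \geq 1$, and put $K=k+7$. If $\Phi$ has height at most $k$, then each of the three word systems in the equality of Lemma \ref{lemma:intersection} has at most $k+2$ words. Lemma \ref{lemma:diameter} and Proposition \ref{proposition:planar} therefore apply to them at height $K$.

For each vertex $\Phi$ of $Y_k(L)$, choose a vertex $\Theta_\Phi$ of $P_K(\w^x(\Phi))$. Choose also a path $a_\Phi$ from $\Phi$ to $\Theta_\Phi$ in $P_K(\Phi)$, and a path $b_\Phi$ from $\Theta_\Phi$ to $p\Phi$ in $P_K(p\Phi)$, each of length at most $14|L|$. Let $\sigma_\Phi=a_\Phi b_\Phi$.

\begin{lemma} \label{lemma:step}
There is a constant $C_k$, depending only on $k$, such that every loop $\gamma$ in $Y_k(L)$ based at $\Phi_0$ is $(|\gamma|+C_k|L|)$-homotopic in $Y_K(L)$ to $\sigma_{\Phi_0}\,p(\gamma)\,\bar\sigma_{\Phi_0}$.
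\end{lemma}

\begin{proof}
Let $\gamma=e_1\cdots e_n$, with vertices $\Phi_0,\ldots,\Phi_n=\Phi_0$. We write $\Theta_i$, $a_i$, $b_i$, $\sigma_i$ for the choices made at $\Phi_i$. For $0\leq i\leq n$, put
\[ \gamma_i=\sigma_0\cdot p(e_1\cdots e_i)\cdot \bar b_i\,\bar a_i\cdot e_{i+1}\cdots e_n. \]
The loop $\gamma_0$ is obtained from $\gamma$ by inserting backtracks, and $\gamma_n=\sigma_0\,p(\gamma)\,\bar\sigma_0$. Each $\gamma_i$ has length at most $n+56|L|$.

To pass from $\gamma_{i-1}$ to $\gamma_i$, we must replace $\bar b_{i-1}\bar a_{i-1}e_i$ by $p(e_i)\bar b_i\bar a_i$. Let $\Psi$ be the endpoint of $e_i$ of smaller height. Both $\Phi_{i-1}$ and $\Phi_i$ are expansions of $\Psi$. By Lemma \ref{lemma:intersection}, the paths $e_i$, $a_{i-1}$, $a_i$ lie in $P_K(\Psi)$, the paths $p(e_i)$, $b_{i-1}$, $b_i$ lie in $P_K(p\Psi)$, and the vertices $\Theta_{i-1}$, $\Theta_i$ lie in the intersection $P_K(\w^x(\Psi))$. Join $\Theta_{i-1}$ to $\Theta_i$ by a path $c$ of length at most $14|L|$ in that intersection. We make the replacement in two steps:
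\[ \bar b_{i-1}\,(\bar a_{i-1}e_i)\ \longrightarrow\ \bar b_{i-1}\,(c\,\bar a_i)=(\bar b_{i-1}c)\,\bar a_i\ \longrightarrow\ (p(e_i)\bar b_i)\,\bar a_i. \]
The first step exchanges two paths with the same endpoints in $P_K(\Psi)$, and the second exchanges two such paths in $P_K(p\Psi)$. All four have length at most $28|L|$. By Proposition \ref{proposition:planar}, each exchange can be made by a $28D_K|L|$-homotopy in $Y_K(L)$. Meanwhile, the rest of the loop has length at most $n+56|L|$. We may take $C_k=56+28D_K$.
\end{proof}

\begin{proposition} \label{proposition:loops}
For each $k$ there is a constant $C'_k$ such that, for every finite set $L$, every loop $\gamma$ in $Y_k(L)$ is $(|\gamma|+C'_k|L|)$-null in $Y_{k+7}(L)$.
\end{proposition}

\begin{proof}
Suppose first that $|L|\leq k$. Then $Y_k(L)=Y(L)$ is one of finitely many finite contractible complexes, up to isomorphism. In such a complex we can contract any loop by repeatedly removing a shortest non-constant closed subpath. These subpaths have bounded length, so $\gamma$ is $(|\gamma|+M_k)$-null for some $M_k$ depending only on $k$. Let $C'_k=\max(C_k,M_k)$.

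We proceed by induction on $|L|$, assuming that $|L|>k$. The basepoint $\Phi_0$ of $\gamma$ then has a non-trivial tree, and therefore has a subtree $(xy)$ with $x,y\in L$. Form $p$ and $q$ using these two letters. By Lemma \ref{lemma:pq}, $q(\gamma)$ is a loop in $Y_k(L_{xy})$ that is based at $\Phi_0$, has length at most $|\gamma|$, and satisfies $p(q(\gamma))=p(\gamma)$. Lemma \ref{lemma:step} shows that $\gamma$ and $q(\gamma)$ are both $(|\gamma|+C_k|L|)$-homotopic to $\sigma_{\Phi_0}\,p(\gamma)\,\bar\sigma_{\Phi_0}$, and hence to each other.

Since $|L_{xy}|=|L|-1$, the loop $q(\gamma)$ is $(|\gamma|+C'_k|L|)$-null in $Y_{k+7}(L_{xy})\subseteq Y_{k+7}(L)$ by induction. Following one homotopy by the other completes the proof.
\end{proof}

\subsection{Contracting balls} \label{subsection:balls}

A ball of radius $r$ in $X_k$ involves exponentially many leaves, so an error term proportional to $|L|$ is no longer acceptable. We avoid it by opening a tree only along the branch that leads to $x$.

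\begin{proposition} \label{proposition:balls}
Let $k,r\geq 1$ and $m\geq 0$. Put $k'=(k+2)(3m+5)$ and $C=28k+57$. Let $\Phi_0$ be a vertex of $Y_k(L)$ in which every leaf has depth at most $r$. Let $\mathcal B$ be the ball of radius $r$ about $\Phi_0$ in $Y_k(L)$, and let $\mathcal B'$ be the ball of radius $Cr$ about $\Phi_0$ in $Y_{k'}(L)$. Then the inclusion $i\colon\mathcal B^{(m)}\to\mathcal B'$ of the $m$-skeleton is null-homotopic.
\end{proposition}

\begin{proof}
We use induction on $|L|$. If all trees of $\Phi_0$ are trivial, then $|L|\leq k$ and $\mathcal B'=Y(L)$, which is contractible. Otherwise, choose a subtree $(xy)$ of $\Phi_0$ with $x,y\in L$, and form $p$ and $q$.

We claim that $i$ is homotopic in $\mathcal B'$ to the restriction of $p$. Let $c=(\Phi,\Sigma)$ be a cube of $\mathcal B$. Define $E(c)$ to be the expansion of $\Phi$ obtained by removing the outermost caret of each tree in $\Sigma$, and also every caret that encloses $x$. The depth of $x$ changes by at most $1$ along an edge, so it is at most $2r$ throughout $\mathcal B$. Hence $|E(c)|\leq k+2r$. Put
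\[ N(c)=Y_{k'}(E(c))\cap\bigl(P(\Phi)\cup P(p\Phi)\bigr). \]
We check three properties of these subcomplexes.

First, $N(c)$ contains $c$ and $p(c)$. Indeed, each corner of $c$ is an expansion of $\Phi$ and has $E(c)$ as an expansion. Since $x$ is a trivial tree of $E(c)$, the map $p$ preserves $Y(E(c))$. The assertion now follows from Lemmas \ref{lemma:pq}(1) and \ref{lemma:intersection}.

Second, $N(c')\subseteq N(c)$ if $c'$ is a face of $c$. For the lowest corner of $c'$ is an expansion of $\Phi$, so Lemma \ref{lemma:intersection} applies. Moreover, every caret of $\Phi$ that is absent from $E(c')$ is absent from $E(c)$, so $Y(E(c'))\subseteq Y(E(c))$.

Third, $N(c)$ is $m$-connected and lies in $\mathcal B'$. To see this, regard $\Phi$ and $p\Phi$ as forests on the alphabet $E(c)$. Then $N(c)$ is the union of the complexes $P_{k'}(\Phi)$ and $P_{k'}(p\Phi)$ formed over that alphabet. By Lemma \ref{lemma:intersection}, these two complexes and their intersection come from word systems with at most $k+2$ words. All three are $m$-connected by Lemma \ref{lemma:connectivity}, so the union is $m$-connected. By Lemma \ref{lemma:diameter}, its diameter is at most $28|E(c)|$. Since it contains $\Phi$, its vertices lie within distance
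\[ r+28(k+2r)\leq Cr \]
of $\Phi_0$ in $Y_{k'}(L)$.

We now build a homotopy from $i$ to $p$ that maps $c\times[0,1]$ into $N(c)$, by induction on the dimension of $c$. By the first two properties, the map already defined on the boundary of $c\times[0,1]$ has its image in $N(c)$. This boundary is a sphere of dimension at most $m$, so the map extends by the third property. This proves the claim.

The map $q$ is cubical and fixes $\Phi_0$. It therefore takes $\mathcal B^{(m)}$ into the $m$-skeleton of the ball of radius $r$ about $\Phi_0$ in $Y_k(L_{xy})$, and in particular into $\mathcal B^{(m)}$. Using the claim twice, we find that
\[ i\simeq p=pq\simeq iq \]
as maps from $\mathcal B^{(m)}$ to $\mathcal B'$. As a forest on $L_{xy}$, the vertex $\Phi_0$ still has all leaves at depth at most $r$. By induction, $iq$ is null-homotopic in the ball of radius $Cr$ about $\Phi_0$ in $Y_{k'}(L_{xy})$. That ball is contained in $\mathcal B'$.
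\end{proof}

\subsection{Conclusion: the filling functions of $V$} \label{subsection:conclusion}

\begin{theorem} \label{theorem:length}
Thompson's group $V$ has linear filling length. In particular, its isodiametric function is linear.
\end{theorem}

\begin{proof}
Choose $k$ so that $X_k$ and $X_{k+7}$ are connected. By Lemma \ref{lemma:finite}(1) and Proposition \ref{proposition:loops}, a loop of length $n\geq 1$ in $X_k$ is $(n+C'_k(k+n))$-null in $X_{k+7}$. Lemma \ref{lemma:transfer}(1) now shows that $V$ has linear filling length. The second statement follows because filling length bounds the diameter of a van Kampen diagram \cite{GR}.
\end{proof}

\begin{theorem} \label{theorem:balls}
Let $m \geq 1$, and let $V$ act freely, cellularly, and cocompactly on an $m$-connected CW-complex $Z$. Let $Z(r)$ be the ball of radius $r$ about a vertex $z$. There is a constant $C$ such that, for all $r\geq 1$ and $j\leq m$, every map $S^j\to Z(r)$ is null-homotopic in $Z(Cr)$.
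\end{theorem}

\begin{proof}
Since $X$ is contractible and the action on $Z$ is free, there is an equivariant cellular map $f\colon Z\to X$ with $f(z)=\{o\}$. By cocompactness, its image lies in some $X_k$, and it maps $Z(r)$ into a ball of radius $O(r)$ about $\{o\}$ in $X_k$. We take $k$ large enough that $X_{k'}$ is connected, where $k'$ is as in Proposition \ref{proposition:balls}.

The $m$-skeleton of a finite subcomplex of $Z$ is null-homotopic in a larger finite subcomplex. By cocompactness, a sphere of dimension at most $m$ and of bounded diameter in $Z$ thus has a filling of bounded diameter. Working one skeleton at a time, we can extend a coarse inverse of $f$ to a cellular map $h\colon X_{k'}^{(m+1)}\to Z$ under which cells have images of bounded diameter. In the same way, $hf|Z^{(m)}$ is homotopic to the inclusion by a homotopy whose tracks have bounded diameter.

Let $\phi\colon S^j\to Z(r)$ be given; we may assume that it is cellular. By Lemma \ref{lemma:finite}(2) and Proposition \ref{proposition:balls}, the map $f\phi$ is null-homotopic in a ball of radius $O(r)$ in $X_{k'}$, and hence in the $(m+1)$-skeleton of that ball. Applying $h$, we see that $hf\phi$ is null-homotopic in a ball of radius $O(r)$ about $z$. The same is then true of $\phi$.
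\end{proof}

\section{Some generalizations} \label{section:general}

Let $d\geq 2$ and $s\geq 1$. The Higman--Thompson group $V_{d,s}$ is the automorphism group of the free algebra on $s$ generators with a bijective $d$-ary operation \cite{Higman}, so that $V=V_{2,1}$. If we split and merge $d$ trees at a time, then our definitions give complexes $X^d$, $X^d_k$, and $Y^d_k(L)$. The facts about $V$ and $X$ recalled in Subsection \ref{subsection:actions} hold for $V_{d,s}$ and $X^d$ as well \cite{Brown, Stein}. So does Lemma \ref{lemma:finite}, with the bound $|L|\leq k+(d-1)n$ in (1), and with the standard basis in place of $\{o\}$ in (2).

Deleting a leaf from a $d$-ary tree does not yield a $d$-ary tree, so the maps $p$ and $q$ are not available. We can instead retract the binary complex onto the $d$-ary one.

\begin{proposition} \label{proposition:retraction}
There are maps $\iota\colon Y^d(L)\to Y(L)$ and $\rho\colon Y(L)\to Y^d(L)$ such that:
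\begin{enumerate}
\item $\iota$ takes edges to paths of length $d-1$ and cubes to products of such paths, it maps $Y^d_k(L)$ into $Y_k(L)$, and it multiplies depths by at most $d-1$;
\item $\rho$ is cubical, and maps $Y_k(L)$ into $Y^d_{(d-1)k}(L)$;
\item $\rho\iota$ fixes every edge path, and maps every cube into itself.
\end{enumerate}
\end{proposition}

\begin{proof}
On vertices, $\iota$ replaces each $d$-ary caret $(T_1\cdots T_d)$ by the left-bracketed product $(\cdots((T_1T_2)T_3)\cdots T_d)$. One $d$-ary splitting becomes a sequence of $d-1$ binary splittings, along which the height increases to the same final value. Splittings of different trees are independent, so $\iota$ extends over cubes as in (1).

To define $\rho$, we assign to each binary tree $T$ a list $\lambda(T)$ of at most $d-1$ trees, each of them $d$-ary. If $T$ is a letter, then the list consists of $T$ alone. If $T=(T_0T_1)$, then we concatenate $\lambda(T_0)$ and $\lambda(T_1)$, and merge the first $d$ entries if there are at least $d$. The concatenation has at most $2d-2$ entries, so at most $d-1$ remain. Let $\rho(\Phi)$ be the set of all entries of the lists $\lambda(T)$, for $T\in\Phi$. Splitting $T$ either has no effect on this set or splits the first entry of $\lambda(T)$. This proves (2).

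By induction, $\lambda(\iota T)$ consists of $T$ alone, for every $d$-ary tree $T$. Also, for $j<d$, the left-bracketed product of $\iota T_1,\ldots,\iota T_j$ has the list $T_1,\ldots,T_j$. So, if $e$ is an edge oriented in the direction of splitting, then $\rho$ maps the first edge of $\iota(e)$ onto $e$ and collapses the others. This proves (3).
\end{proof}

\begin{theorem}
Theorems \ref{theorem:length} and \ref{theorem:balls} hold for each of the groups $V_{d,s}$.
\end{theorem}

\begin{proof}
A loop $\gamma$ of length $n \geq 1$ in $X^d_k$ lies in some $Y^d_k(L)$ with $|L|\leq k+(d-1)n$. By Proposition \ref{proposition:loops}, the loop $\iota(\gamma)$ is $O(n)$-null in $Y_{k+7}(L)$. Therefore $\gamma=\rho\iota(\gamma)$ is $O(n)$-null in $X^d_{(d-1)(k+7)}$, and Lemma \ref{lemma:transfer}(1) applies.

Next, let $\mathcal B$ be the ball of radius $r$ about the standard basis $\Phi_0$ in $X^d_k$. It lies in a complex $Y^d_k(L)$ in which the leaves of $\Phi_0$ have depth $r$. Each vertex in the $\iota$-image of a cube of $\mathcal B$ is reached from the image of its lowest corner by fewer than $k$ splittings. Thus $\iota(\mathcal B)$ lies in the ball of radius $(d-1)r+k$ about $\iota\Phi_0$ in $Y_k(L)$. If $\phi$ is a sphere of dimension at most $m$ in $\mathcal B$, then $\iota\phi$ is null-homotopic in a ball of radius $O(r)$ in $Y_{k'}(L)$, by Proposition \ref{proposition:balls}. Hence $\rho\iota\phi$ is null-homotopic in a ball of radius $O(r)$ about $\Phi_0$ in $X^d_{(d-1)k'}$. By Proposition \ref{proposition:retraction}(3), $\rho\iota\phi$ is homotopic to $\phi$ within $\mathcal B$. The rest of the proof of Theorem \ref{theorem:balls} is unchanged.
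\end{proof}

We close with a limitation of the method. Our contraction of a loop of length $n$ can have on the order of $n$ stages, and each stage may move the loop a distance comparable to $n$. This does no harm to filling length or diameter, which are maxima over the stages. Area, on the other hand, is a sum over the stages. The argument does not show that $V$ has a quadratic Dehn function, or even that its asymptotic cones are simply connected, and we leave both questions open.

\end{document}
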